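\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Disk}{{\mathbb D}}
\newcommand{\p}{\partial}
\newcommand{\edge}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\looper}{{\mathcal J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\sc Exact asymptotics for the probability that planar loop-erased random walk uses a given edge}
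\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On any isoradial graph with bounded angles, we show that a loop-erased walk crossing a
simply connected domain uses a given edge with probability asymptotic to
$2^{-2/3}\sqrt\pi\,e^{3\zeta'(-1)}$ times the length of the dual edge times the $SLE_2$
Green's function $r^{-3/4}\sin^3\theta$. For separated endpoints the relative error is
$O(r^{-1/2}\log r)$, and the exponent $1/2$ is best possible. The asymptotic formula was
previously known on the square lattice, with an undetermined constant and an unspecified
exponent in the error.
\end{abstract}

\section{Introduction}

Loop-erased random walk is the self-avoiding path that remains when the loops of a random
walk are removed in the order in which they appear. Lawler \cite{Lawler} proved that such
a path, run across a square of side $2n$ in $\Z^2$, contains the central edge with
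probability comparable to $n^{-3/4}$. We find the exact asymptotics, constant included,
for all bounded simply connected domains and for a class of graphs that contains the
square, triangular and hexagonal lattices. We begin with the statement.

Fix $\theta_0>0$ and an edge-to-edge tiling of $\C$ by rhombi of side one whose angles are
at least $\theta_0$. Color the corners black and white alternately. The diagonals joining
black corners form an {\em isoradial graph} $\Lambda$, and the white corners are the
centers of its faces. The words vertex and edge always refer to $\Lambda$. An edge
$\edge=\{y,y'\}$ has conductance
\[ \kappa_\edge=\kappa_{yy'}=|\edge^*|/|\edge|, \]
where $\edge^*$ is the other diagonal of its rhombus and $|\cdot|$ denotes length. The
random walk steps from $y$ to $y'$ with probability $\kappa_{yy'}/\kappa_y$, where
$\kappa_y=\sum_{y'}\kappa_{yy'}$. On the three regular lattices this is simple random walk.

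Fix an edge $\edge=\{x,x'\}$, and place the origin at an endpoint of $\edge^*$. Let $D$ be
a bounded simply connected domain containing the origin, let $f:D\to\Disk$ be the
conformal map onto the unit disk with $f(0)=0$ and $f'(0)>0$, and let $r=1/f'(0)$ be the
conformal radius. A {\em boundary edge} is a directed edge $a=[a_-,a_+]$ that starts in
$D$ and is not contained in $D$. We write $f(a)\in\p\Disk$ for the limit of $f$ along $a$
at the first point of $\p D$. The walk is killed when it takes a boundary edge.

Let $a,b$ be boundary edges such that $a_-$ and $b_-$ are joined to $x$ by edges in $D$.
Start the walk at $a_-$, condition it to be killed through $b$, and erase its loops. Let
$P_D(\edge;a,b)$ be the probability that the resulting path contains $\edge$, in either
direction. Set
\[ S=\tfrac12\,|f(a)-f(b)|. \]
Thus $S=|\sin(\theta_a-\theta_b)|$ if $f(a)=e^{2i\theta_a}$ and $f(b)=e^{2i\theta_b}$.

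\begin{theorem}\label{main}
Let
\[ c_*=2^{-2/3}\,\sqrt\pi\;e^{3\zeta'(-1)}=0.6797\ldots, \]
where $\zeta$ is the Riemann zeta function. There is $C<\infty$ such that if $r\ge2$ and
$S\ge C\,r^{-1/2}\log r$, then
\begin{equation}\label{maineq}
 P_D(\edge;a,b)=c_*\,|\edge^*|\;r^{-3/4}\,S^3
 \left[1+O\!\left(\frac{\log r}{S\,\sqrt r}\right)\right].
\end{equation}
Both $C$ and the implied constant depend only on $\theta_0$.
\end{theorem}

The graph enters the main term only through the length $|\edge^*|$. The error term cannot
be replaced by $o(r^{-1/2})$ (see Section \ref{scalingsec}); we do not know whether the
logarithm is needed.

For $\Z^2$ with edges of length one, rescaling turns $c_*|\edge^*|$ into
\[ c_0=2^{-13/24}\,\sqrt\pi\;e^{3\zeta'(-1)}=0.7412\ldots. \]
To compare with \cite{Lawler}, let $A_n=\{j+ik:-n<j<n+1,\ |k|<n\}$, and give weight
$4^{-|\omega|}$ to each nearest neighbor path $\omega$ from $\{\Re z=-n\}$ to
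$\{\Re z=n+1\}$ whose other vertices lie in $A_n$. Let $p_n$ be the total weight of the
paths whose loop-erasure contains the edge $\{0,1\}$. The main theorem of \cite{Lawler} is
$p_n\asymp n^{-3/4}$.

\begin{corollary}\label{square}
\[ \lim_{n\to\infty}n^{3/4}\,p_n=\frac{2-\sqrt2}{4\pi}
 \left(\frac{\Gamma(1/4)^2}{8\sqrt\pi}\right)^{3/4}c_0=0.0326\ldots. \]
\end{corollary}

The exponent $3/4$ is due to Kenyon \cite{Kenyon}, and Masson \cite{Masson} obtained the
corresponding growth exponent for a class of walks on other lattices. The closest earlier
result is that of Bene\v{s}, Lawler and Viklund \cite{BLV}. They proved \eqref{maineq} on
$\Z^2$, with a constant that they did not determine and with relative error
$O(r^{-u}/S)$ for some unspecified $u>0$. Their estimate is a main input to the proof that
loop-erased walk on $\Z^2$ converges to $SLE_2$ in the natural parametrization \cite{LV}.
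Theorem \ref{main} goes beyond \cite{BLV} in three ways: it gives the constant, it allows
every $u<1/2$, and it holds on isoradial graphs with no periodicity or symmetry. The proof
does not use the estimates of \cite{BLV}. It has four steps.

\begin{itemize}
\item The probability is written in terms of Green's functions and the measure of the
loops that wind an odd number of times about the origin.
\item The Green's functions are estimated up to the boundary, with no regularity
assumption on $\p D$.
\item The loop measure is estimated by deleting the vertices of $D$ one at a time. This
leaves one unknown constant.
\item That constant is shown to be the same for all graphs, and it is computed in one
example, where the loop measure is given by Toeplitz determinants.
\end{itemize}

Several ideas are borrowed. The first step is the identity of \cite{Lawler,BLV}, whose use
of signed weights goes back to Kenyon \cite{Kenyon,KW1}. Following a determinant while the
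domain is cut is also an idea of \cite{Kenyon}. We build a discrete square root by
integrating discrete exponentials, a method used in \cite{Kenyon2,BMS,Dubedat}. Gluing a
general isoradial graph to a regular one, in order to prove that a constant is universal,
is taken from the work of Chelkak, Izyurov and Mahfouf \cite{CIM} on the Ising model. The
example in the last step rests on the explicit trace of simple random walk on a diagonal
\cite{Spitzer}; Kenyon and Wilson \cite{KW2} used the diagonal to compute the signed
Green's function of $\Z^2$. Convergence of the unsigned boundary kernels was known with a
small power rate on $\Z^2$ \cite{KL}, and without a rate in \cite{CS,CW,Karrila}. Izyurov
and Khristoforov \cite{IK} found the asymptotics of determinants with monodromy on
symmetric periodic lattices, with the constants expressed as integrals of heat kernels.

Section \ref{loopsec} introduces the loop measure and Section \ref{identsec} proves the
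identity. The random walk estimates occupy Sections \ref{rootsec}--\ref{bdrysec}. The last
two steps are carried out in Sections \ref{rwloopsec} and \ref{latticesec}. Section
\ref{scalingsec} contains the proof of Corollary \ref{square} and the example showing that
the exponent $1/2$ is sharp.

\section{Random walk loop measure}\label{loopsec}

Throughout, $c,C$ and implied constants depend only on $\theta_0$, and $B(z,s)$ is the
open disk of radius $s$ about $z$. Degrees, conductances and edge lengths are bounded
above and below, and distinct vertices are at distance at least $c$. Since $S\le1$, we may
assume that $r$ is larger than any given constant. We write
\[ \delta=r^{-1/2},\qquad \eps=r^{-1/2}\log r . \]

Let $V$ be the set of vertices in $D$. For $h:V\to\R$, let
\[ Lh(y)=\kappa_y\,h(y)-\sum_{y':\,[y,y']\subset D}\kappa_{yy'}\,h(y'),\qquad G=L^{-1}. \]
Then $G$ is symmetric, and $\kappa_yG(z,y)$ is the expected number of visits to $y$ by the
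killed walk started at $z$. We write $L_U$ for the principal submatrix indexed by
$U\subset V$. If $\eta$ is a self-avoiding path in $D$, let $\kappa(\eta)$ be the product
of its conductances. The loop-erased walk from $a_-$ to $b_-$ equals $\eta$ with
probability
\begin{equation}\label{lerw}
 \frac{\kappa(\eta)\,\det L_{V\setminus\eta}}{G(a_-,b_-)\,\det L};
\end{equation}
see \cite[Chapter 9]{LLimic}.

Choose a value of $y^{1/2}$ at each vertex. Let $\sigma_{yy'}=1$ if the values at $y$ and
$y'$ are continuations of each other along the edge, and $\sigma_{yy'}=-1$ otherwise. The
sign $\sigma(\omega)$ of a path is the product of the signs of its edges. A closed path
has sign $-1$ exactly when its winding number about the origin is odd. Define $L^q$ by
replacing the off-diagonal weights $\kappa_{yy'}$ in $L$ with $\sigma_{yy'}\kappa_{yy'}$,
and let $G^q=(L^q)^{-1}$. Expanding in paths shows that $|G^q|\le G$.

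Our choice also determines $f(y)^{1/2}=y^{1/2}\,[f(y)/y]^{1/2}$, where the last factor is
holomorphic in $D$ and equals $\delta$ at the origin. A different choice conjugates $L^q$
by a diagonal matrix of signs. All our statements respect this, so in each argument we use
whichever choice is convenient.

The loop measure $m$ is the measure on unrooted loops obtained by giving each rooted loop
its random walk probability divided by its length. Let $\looper_D$ be the set of loops in
$D$ with odd winding number about the origin. The expansion
$-\log\det(I-Q)=\sum_{k\ge1}\operatorname{tr}(Q^k)/k$ gives
\begin{equation}\label{Zdef}
 Z_D:=\exp\{2m(\looper_D)\}=\frac{\det L^q}{\det L}.
\end{equation}
In the same way, $\det L^q_U=\det L_U$ if no closed path with vertices in $U$ winds about
the origin.

\section{A combinatorial identity}\label{identsec}

On $\Z^2$ the next identity is equivalent to those in \cite{Lawler,BLV}. The proof is the
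loop reversal argument of \cite{Lawler}, written with determinants.

\begin{theorem}\label{combin}
If $f(a)\ne f(b)$, then
\[ P_D(\edge;a,b)=\kappa_\edge\,Z_D\;
 \frac{\left|G^q(x,a_-)\,G^q(x',b_-)-G^q(x',a_-)\,G^q(x,b_-)\right|}{G(a_-,b_-)}. \]
\end{theorem}

\begin{proof}
Assume $\sigma_{xx'}=1$. Let $M_t$ be $L^q$ with the $(x,x')$ entry multiplied by $t$ and
the $(x',x)$ entry multiplied by $1/t$. For a self-avoiding path $\eta$ from $a_-$ to
$b_-$, let $Y(\eta)$ be $1$ if it steps from $x$ to $x'$, $-1$ if it steps from $x'$ to
$x$, and $0$ otherwise. For $t$ near $1$, Cramer's rule gives
\[ \det M_t\cdot M_t^{-1}(a_-,b_-)
 =\sum_\eta\kappa(\eta)\,\sigma(\eta)\,t^{Y(\eta)}\,\det (M_t)_{V\setminus\eta}. \]
Since $M_{1/t}$ is the transpose of $M_t$, every principal minor has derivative zero at
$t=1$. Differentiating there, we get
\[ \kappa_\edge\det L^q\left[G^q(a_-,x)G^q(x',b_-)-G^q(a_-,x')G^q(x,b_-)\right]
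 =\sum_{\eta\ni\edge}\kappa(\eta)\sigma(\eta)Y(\eta)\det L^q_{V\setminus\eta}. \]

Suppose that $\eta$ contains $\edge$, and extend it along $a$ and $b$ to a crosscut of
$D$. The segment from the origin to the midpoint of $\edge$ meets no other edge. Together
with the crosscut it joins the origin to $\p D$, so no closed path in $V\setminus\eta$
winds about the origin. Hence $\det L^q_{V\setminus\eta}=\det L_{V\setminus\eta}$.

The same segment shows that $Y(\eta)$ determines on which side of the crosscut the origin
lies, the two values giving opposite sides. The increment of $\arg f$ along the crosscut
depends only on that side, and its two possible values differ by $2\pi$. Therefore
$\sigma(\eta)Y(\eta)$ is the same for all $\eta$ containing $\edge$. Now use \eqref{lerw}
and \eqref{Zdef}.
\end{proof}

\section{A discrete square root}\label{rootsec}

We need the following geometric fact here and in Section \ref{latticesec}. Crossing rhombi
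repeatedly through opposite sides produces a doubly infinite strip $T$, called a
{\em track}. The sides crossed are translates of one unit vector $p_T$, and each rhombus
advances by at least $\sin\theta_0$ in the direction perpendicular to $p_T$. So the two
boundary curves of $T$ are graphs over a line perpendicular to $p_T$, and they differ by
translation by $p_T$. We orient $p_T$ away from the side of $T$ on which the origin lies.

\begin{proposition}\label{root}
There is a complex function $F$ on the vertices of $\Lambda$ such that for all $y$,
\[ \sum_{y'}\kappa_{yy'}\left[F(y)-\sigma_{yy'}F(y')\right]=0,\qquad
 F(y)=y^{1/2}+O(|y|^{-1/2}), \]
and such that $F(y)=\sqrt{\pi/2}\;y^{1/2}$ for $y\in\{x,x'\}$.
\end{proposition}

\begin{proof}
Let $n_T:\C\to[0,1]$ be the continuous function that is $0$ on the origin's side of $T$,
is $1$ on the other side, and is affine on each rhombus. Let $\cP(z)$ be the finite set of
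tracks with $n_T(z)>0$. Then $z=\sum_Tn_T(z)\,p_T$. We claim that for $z\neq0$,
\begin{equation}\label{half}
 \{p_T:T\in\cP(z)\}\ \text{lies in a closed half-plane through $0$ with $z$ in its interior.}
\end{equation}
Take any positive numbers $\ell_T$, all but finitely many equal to one. The map
$z\mapsto\sum\ell_T\,n_T(z)\,p_T$ sends each rhombus to a parallelogram with the same
angles, and it differs from the identity by a bounded function. It is thus a proper local
homeomorphism of $\C$, and so it is injective. Hence no combination of the $p_T$,
$T\in\cP(z)$, with all coefficients strictly positive is zero. By the separation theorem
(Stiemke's lemma), some real linear functional is nonnegative on all these vectors and
positive on one of them. This gives \eqref{half}.

For a vertex $y$, let $\hat y=y/|y|$ and define the discrete exponential
\[ E_y(\lambda)=\prod_{T\in\cP(y)}\frac{1+\lambda p_T}{1-\lambda p_T}. \]
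It is harmonic in $y$. Indeed, let $y'=y+p+p'$, where $p,p'$ are consecutive sides at $y$
in counterclockwise order. Then $\kappa_{yy'}(p+p')=-i(p'-p)$, and
\[ \kappa_{yy'}\left[\frac{E_{y'}(\lambda)}{E_y(\lambda)}-1\right]
 =-2i\left[\frac1{1-\lambda p'}-\frac1{1-\lambda p}\right], \]
which telescopes around $y$. Set
\[ F(y)=\frac1{2\sqrt{2\pi}}\int\left[1-E_y(-\mu)\right]\mu^{-3/2}\,d\mu
 =\frac{\hat y^{1/2}}{2\sqrt{2\pi}}\int_0^\infty\left[1-E_y(-t/\hat y)\right]t^{-3/2}\,dt, \]
where the first integral is along the ray $\{t/y:t>0\}$. By \eqref{half} there is no pole
on this ray. If $y\in\{x,x'\}$, then $1-E_y(-t/\hat y)=2t/(1+t)$ and the last integral is
$2\pi$. This gives the stated values.

To prove the first equation, it suffices to show that for each neighbor $y'$ of $y$ and
each $z\in[y,y']$, the function $E_{y'}$ has no pole at $-|z|/z$. For then the rays for
all the neighbors can be rotated to the ray for $y$, which produces the signs
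$\sigma_{yy'}$, and the integrand is harmonic at $y$. If $z\ne y$, then
$\cP(y')\subset\cP(z)$ and \eqref{half} applies. Suppose that $z=y$ and that
$p_T=-\hat y$ for some $T\in\cP(y')$. Apply \eqref{half} at the midpoint of the edge. The
half-plane contains both $y$ and $-y$, so all $p_T$ with $T\in\cP(y)$ lie on its boundary
line. Then $E_y(\lambda)=[(1+\lambda\hat y)/(1-\lambda\hat y)]^{|y|}$ vanishes at
$-1/\hat y$. Since $E_{y'}/E_y$ has only simple poles, $E_{y'}$ has no pole there.

For the asymptotics we first show that
\begin{equation}\label{expbound}
 |E_y(-t/\hat y)|\le e^{-s|y|},\qquad s=2t/(1+t^2).
\end{equation}
By continuity we may assume $s<1$. Write $p_T=\hat y\,e^{i\alpha_T}$ for $T\in\cP(y)$, so
that $\sum\cos\alpha_T=|y|$ and $\sum\sin\alpha_T=0$. Then
\[ -\log|E_y(-t/\hat y)|=s|y|+\sum_T\varrho(\alpha_T),\qquad
 \varrho(\alpha)=\artanh(s\cos\alpha)-s\cos\alpha . \]
By \eqref{half}, after a reflection if necessary, all $\alpha_T$ lie in
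$[\alpha_0-\pi,\alpha_0]$ for some $\alpha_0\in[\pi/2,\pi)$. The function $\varrho$ is
even, decreases on $[0,\pi]$, and satisfies $\varrho(\pi-\alpha)=-\varrho(\alpha)$.
Considering $[\alpha_0-\pi,0]$, $[0,\pi/2]$ and $[\pi/2,\alpha_0]$ in turn, we find that
on all three
\[ \varrho(\alpha)+\frac{\varrho(\pi-\alpha_0)}{\sin\alpha_0}\,\sin\alpha\ge0 . \]
Summing over $T$ gives $\sum\varrho(\alpha_T)\ge0$, which is \eqref{expbound}.

The set $\cP(y)$ has at most $C|y|$ elements, so
$E_y(-t/\hat y)=\exp\{-2t|y|+O(|y|t^3)\}$ for $t\le1/2$. With \eqref{expbound}, this shows
that $|E_y(-t/\hat y)-e^{-2t|y|}|$ is at most $C|y|t^3e^{-t|y|}$ for $t\le1/2$, and at most
$2e^{-2|y|/(5t)}$ for $t\ge1/2$. Its integral against $t^{-3/2}dt$ is $O(|y|^{-1/2})$.
Finally, $\int_0^\infty(1-e^{-2t|y|})\,t^{-3/2}dt=2\sqrt{2\pi|y|}$.
\end{proof}

\section{Estimates on the Green's functions}\label{greensec}

We use three facts about the walk on $\Lambda$. They are taken from \cite{CS}: see
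Lemma 2.2, Theorem 2.5 (due to Kenyon and B\"ucking), and the proof of Proposition 2.11.
\begin{itemize}
\item[(F1)] If $\Phi$ is harmonic in $B(y,s)$, $s\ge4$, with oscillation at most $M$, then
$\sum_{y'}\kappa_{yy'}[\Phi(y')-\Phi(y)]=O(Ms^{-3})$. In particular, the steps of the walk
have mean zero.
\item[(F2)] For each vertex $z$ there is a function $A_z$ with
$\sum_{y'}\kappa_{yy'}[A_z(y')-A_z(y)]=1_{z}(y)$ and
$A_z(y)=\frac1{2\pi}\log|y-z|+O(|y-z|^{-2})$ for $y\ne z$. The number $k_0=-A_z(z)$ is an
absolute constant.
\item[(F3)] For $s\ge C$, the walk started at $y$ traces a closed curve surrounding
$B(y,s)$ before leaving $B(y,4s)$ with probability at least $c$.
\end{itemize}

Let $d(y)=\max\{1,\dist(y,\p D)\}$. The Koebe theorems, the Schwarz lemma and the Beurling
estimate give the standard bounds
\begin{gather}
 1-|f(y)|\le4\delta\,d(y)^{1/2},\qquad
 f\big(B(y,\tfrac1{10}\dist(y,\p D))\big)\subset B\big(f(y),\tfrac14(1-|f(y)|)\big),
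 \label{koebe}\\
 \diam f(\gamma)\le C\delta\,(\diam\gamma)^{1/2}\quad\text{for every curve }\gamma\subset D.
 \label{beurling}
\end{gather}
Fix $C_1\ge1$ such that every segment in $D$ of length at most two has an image of
diameter at most $C_1\delta$.

By (F3), a walk at a vertex with $d(y)\le s$ is killed with probability at least $c$
before it moves distance $Cs$. As the walk is a martingale, this takes expected time
$O(s^2)$. Hence
\begin{equation}\label{occ}
 \sum_{y:\,d(y)\le s}G(z,y)\le Cs^2,\qquad s\ge1 .
\end{equation}
Summing over dyadic $s$ and using the Markov property, we get for every $U\subset V$,
\begin{equation}\label{occ2}
 \sum_{y\in U}G(z,y)\,d(y)^{-5/2}\le C\,\Prob^z\{\text{the walk visits }U\}.
\end{equation}

Let $W_j$ be the image of the walk under $f$, with final value $f(a)$ if the walk is
killed through $a$. For a function $\phi$ on $\overline\Disk$, let
$\cL\phi(y)=\kappa_y\,\E^y[\phi(W_0)-\phi(W_1)]$. If $\phi$ vanishes on $\p\Disk$, then
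$\cL\phi=L(\phi\circ f)$. If $\tau$ is the first time that the walk is outside $U$ or is
killed, then
\begin{equation}\label{dynkin}
 \left|\phi(f(z))-\E^z\phi(W_\tau)\right|\le\sum_{y\in U}G(z,y)\,|\cL\phi(y)|.
\end{equation}
Let $N_y=\{w\in\overline\Disk:|w-f(y)|\le\frac14(1-|f(y)|)+C_1\delta\}$. If $\phi$ is
continuous on $N_y$ and harmonic in its interior, then
\begin{equation}\label{taylor}
 |\cL\phi(y)|\le C\,\delta\,d(y)^{-5/2}\,\sup_{N_y}|\nabla\phi| .
\end{equation}
For $d(y)\le40$ this follows from the choice of $C_1$, and otherwise from (F1) and
\eqref{koebe}.

For $\xi\in\p\Disk$ and $t\ge\delta$, define
\[ U_t=U_t(\xi)=\{y\in V:|f(y)-\xi|<t\},\qquad
 u_{t,\xi}(y)=\frac{\delta\,t\,d(y)^{-5/2}}{(t+|f(y)-\xi|)^2}. \]
On $N_y$ we have $t+|w-\xi|\ge c\,(t+|f(y)-\xi|)$. So for $\phi$ as in \eqref{taylor},
\begin{equation}\label{taylor2}
 |\nabla\phi(w)|\le\frac{Ct}{(t+|w-\xi|)^2}\ \text{ on }N_y
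 \quad\Longrightarrow\quad|\cL\phi(y)|\le C'u_{t,\xi}(y).
\end{equation}

\begin{lemma}\label{hit}
Let $z\in V$, $\xi\in\p\Disk$ and $t\ge\delta$, and let $I\subset\p\Disk$ be an open arc.
Then
\begin{gather}
 \sum_yG(z,y)\,u_{t,\xi}(y)\le\frac{C\delta}{t+|f(z)-\xi|},\label{hit1}\\
 \Prob^z\{\text{the walk visits }V\setminus U_t\}\le C\,\frac{|f(z)-\xi|+\delta}t,\label{hit2}\\
 \Prob^x\{\text{the final value of $W$ is in }I\}\ge c\,|I|-C\delta.\label{hit3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Sigma_t$ be the sum in \eqref{hit1}, and let $\pi_t$ be the probability that the
walk from $z$ visits $U_t$. By \eqref{occ2},
\begin{equation}\label{dyadic}
 \Sigma_t\le C\,\delta\,t^{-1}\sum_{k\ge0}4^{-k}\,\pi_{2^kt}.
\end{equation}
In particular $\Sigma_t\le C\delta/t$. Let $Q=\sup_{t\ge J\delta}\pi_t/t<\infty$, where
$J\geq1$ will be chosen shortly. Then $\Sigma_t\le C\delta Q$ for $t\ge J\delta$, with $C$
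independent of $J$. The function
\[ \phi_t(w)=\Re\frac t{1+t-w\bar\xi} \]
satisfies the hypothesis of \eqref{taylor2}, and
$0\le\phi_t(w)\le t\,(t^2+|w-\xi|^2)^{-1/2}$ on $\overline\Disk$. It is at least $1/4$ when
$|w-\xi|\le t$. Applying \eqref{dynkin} with $U=V\setminus U_t$ gives
\[ \frac{\pi_t}4\le\frac t{|f(z)-\xi|}+C\delta Q,\qquad t\ge J\delta . \]
Hence $Q\le4/|f(z)-\xi|+CQ/J$. Choosing $J$ large, we get $\pi_t\le Ct/|f(z)-\xi|$ for
$t\ge J\delta$, and then for $t\ge\delta$ by monotonicity. Now \eqref{dyadic} gives
\eqref{hit1}.

For \eqref{hit2}, apply \eqref{dynkin} with $U=U_t$ to $1-\phi_t$. This function is
nonnegative, is at most $|w-\xi|/t$, and is at least $1-2^{-1/2}$ when $|w-\xi|\ge t$. The
error is $O(\Sigma_t)=O(\delta/t)$.

For \eqref{hit3}, we may assume $t=|I|\ge\delta$. Let $\xi$ be the midpoint of $I$, and
let $\phi$ be the Poisson integral of a smooth bump of height one and width comparable to
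$t$, supported in $I$. Then $\phi(f(x))\ge ct$, and $\phi$ satisfies the hypothesis of
\eqref{taylor2}. Use \eqref{dynkin} with $U=V$, and then \eqref{hit1}.
\end{proof}

The continuum counterparts of $G$ and $G^q$ are
\[ g(w,w')=\frac1{2\pi}\log\left|\frac{1-\overline{w'}w}{w-w'}\right|,\qquad
 g^q(w,w')=g(s,s')-g(-s,s'), \]
where $s=w^{1/2}$ and $s'=(w')^{1/2}$. Note that $g(w,w')=g(s,s')+g(-s,s')$, so
$|g^q|\le g$. If $|w|\le1/3$ and $|w'|\ge1/2$, then
\begin{equation}\label{beta}
 g^q(w,w')=\Re\left[\beta(w')\,s\right]+O(|s|^3),\qquad
 \beta(w')=\frac1\pi\left(\frac1{s'}-\overline{s'}\right).
\end{equation}

\begin{proposition}\label{green}
Let $z,z'\in V$ be distinct, and let $r_D(z)$ be the conformal radius of $D$ at $z$. Then
\begin{align}
 G(z,z')&=g(f(z),f(z'))+O\big(\delta/|f(z)-f(z')|\big),\label{G1}\\
 G(z,z)&=\tfrac1{2\pi}\log r_D(z)+k_0+O(\delta)\qquad\text{if }|f(z)|\le1/2.\label{G2}
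\end{align}
If $|f(z')|\ge1/2$, then also
\begin{align}
 G^q(z,z')&=g^q(f(z),f(z'))+O\big(\delta/|f(z)-f(z')|\big),\label{G3}\\
 G^q(z,z')&=\delta\,\Re\left[\beta(f(z'))\,F(z)\right]+O(\delta\eps)
 \qquad\text{if }z\in\{x,x'\}.\label{G4}
\end{align}
\end{proposition}

\begin{proof}
Let $d'=d(z')$, $t=\max\{\delta,1-|f(z')|\}$ and $\xi=f(z')/|f(z')|$. Let
$\Phi=g(f(\cdot),f(z'))$. By the Koebe theorems, $\Phi$ is bounded outside $B(z',cd')$ for
each fixed $c$. We correct $\Phi$ near its pole. If $d'\le1000$, let $\psi=\Phi$ on
$V\setminus\{z'\}$ and $\psi(z')=0$. Otherwise, let
\[ \psi=\Phi+\chi\,{\mathcal E},\qquad
 {\mathcal E}(y)=\tfrac1{2\pi}\log|y-z'|-A_{z'}(y), \]
where $\chi$ is $1$ on $B(z',d'/40)$, is $0$ outside $B(z',d'/20)$, and has Lipschitz
constant $40/d'$. The logarithms cancel at $z'$, where
$\psi(z')=\frac1{2\pi}\log r_D(z')+k_0$.

We first check that for all $y\in V$,
\begin{equation}\label{crude}
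 |L\psi(y)-1_{z'}(y)|\le C\,d(y)^{-3}.
\end{equation}
Suppose $d'>1000$ and $|y-z'|<d'/15$, so that $d(y)\asymp d'$. Write
\[ \psi=\left[\Phi+\tfrac1{2\pi}\log|\cdot-z'|\right]-A_{z'}-(1-\chi)\,{\mathcal E}. \]
The bracket is harmonic with bounded oscillation in $B(z',d'/10)$, so (F1) applies to it.
The second term contributes $1_{z'}$. Where the third term is present, ${\mathcal E}$ is
$O(d'^{-2})$ and $L{\mathcal E}$ is $O(d'^{-3})$, so it contributes $O(d'^{-3})$. In all
other cases $\psi$ is bounded at $y$ and its neighbors, which suffices if $d(y)$ is
bounded. If $d(y)$ is large, then $\psi=\Phi$ is bounded and harmonic on $B(y,c\,d(y))$,
and (F1) applies again.

We next improve \eqref{crude} to
\begin{equation}\label{fine}
 |L\psi(y)-1_{z'}(y)|\le C\,u_{t,\xi}(y).
\end{equation}
Suppose $\dist(f(z'),N_y)\ge t/4$. Then $\psi=\Phi$ at $y$ and its neighbors, by
\eqref{koebe}. On $N_y$ we have
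\[ |\nabla_wg(w,f(z'))|\le\frac{t}{|w-f(z')|^2}\le\frac{81\,t}{(t+|w-\xi|)^2}, \]
so \eqref{taylor2} applies. Otherwise,
$|f(y)-f(z')|\le\frac t4+\frac14(1-|f(y)|)+C_1\delta$. This implies $|f(y)-\xi|\le Ct$ and
$t\le C(1-|f(y)|+\delta)\le C\delta\,d(y)^{1/2}$. Hence $d(y)^{-3}\le Cu_{t,\xi}(y)$, and
\eqref{crude} applies.

By \eqref{fine} and \eqref{hit1}, for all $z\in V$,
\[ |G(z,z')-\psi(z)|=\Big|\sum_yG(z,y)\,[L\psi(y)-1_{z'}(y)]\Big|
 \le\frac{C\delta}{t+|f(z)-\xi|}. \]
Taking $z=z'$ gives \eqref{G2}. For $z\ne z'$, the denominator is at least $|f(z)-f(z')|$.
If $\chi(z)\ne0$, then \eqref{beurling} applied to the segment $[z,z']$ gives
$|{\mathcal E}(z)|\le C|z-z'|^{-2}\le C\delta/|f(z)-f(z')|$. This proves \eqref{G1}.

Now suppose $|f(z')|\ge1/2$, and write $\beta=\beta(f(z'))$. Define $\psi_0$ as $\psi$ was
defined, with $g^q$ in place of $g$ and with the square root continuous on the support of
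$\chi$. We add a second correction, for the branch point:
\[ \psi_1(y)=\delta\,\Re\left[\beta\,\big(F(y)-y^{1/2}\big)\right]=O(\delta\,|y|^{-1/2}). \]

Consider first $y$ with $|f(y)|\ge1/4$. Then $|w|\ge1/20$ on $N_y$, and since
$|s\pm s'|\ge|w-w'|/2$, we have $|\nabla_wg^q(w,f(z'))|\le Ct/|w-f(z')|^2$ there. Together
with $|g^q|\le g$, this is all that the proof of \eqref{fine} used. So
$|L^q\psi_0(y)-1_{z'}(y)|\le Cu_{t,\xi}(y)$. Also $|y|\ge cr$ and $d(y)\le C|y|$.
Proposition \ref{root} and (F1) give
\[ |L^q\psi_1(y)|\le C\delta\,|y|^{-5/2}+C\delta^2\,1\{d(y)\le2\}, \]
where the last term accounts for boundary edges. By \eqref{occ}, the sum of this bound
against $G(z,y)$ over such $y$ is $O(\delta^2)$.

Consider next $y$ with $|f(y)|<1/4$, so that $|y|\le Cr$. On $\{|f|<1/3\}$,
\[ \psi_0(y)+\psi_1(y)=\delta\,\Re[\beta F(y)]+\Psi(y),\qquad
 \Psi(y)=g^q(f(y),f(z'))-\delta\,\Re[\beta\,y^{1/2}]. \]
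The function $\Psi$ is locally harmonic away from the origin. By \eqref{beta} and
$f(y)^{1/2}=\delta\,y^{1/2}[1+O(|y|/r)]$, it is $O(\delta^3|y|^{3/2})$. Hence
$L^q(\psi_0+\psi_1)(y)=O(\delta^3|y|^{-3/2})$. By \eqref{G2},
$G(z,y)\le G(y,y)\le C\log r$ whenever $|f(y)|\le1/2$. So the sum against $G(z,y)$ over
$\{|f(y)|<1/4\}$ is $O(\delta^3r^{1/2}\log r)=O(\delta\eps)$. Altogether,
\begin{equation}\label{twist}
 |G^q(z,z')-\psi_0(z)-\psi_1(z)|\le C\delta\eps
 +C\sum_{|f(y)|\ge1/4}|G^q(z,y)|\,u_{t,\xi}(y).
\end{equation}
Using $|G^q|\le G$, \eqref{hit1} and $\psi_1=O(\delta)$, we obtain \eqref{G3}.

Finally, let $z\in\{x,x'\}$. On the layer $\{1/2\le|f(y)|\le1/2+C_1\delta\}$, the
estimates \eqref{G1}, \eqref{G3} and \eqref{beta} give $G(z,y)\ge c$ and
$|G^q(z,y)|\le C\delta$. Away from $z$ we have $L|G^q(z,\cdot)|\le0$ and $LG(z,\cdot)=0$.
By the maximum principle, $|G^q(z,y)|\le C\delta\,G(z,y)$ whenever $|f(y)|\ge1/2$. By
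\eqref{hit1}, these $y$ contribute $O(\delta^2)$ to the sum in \eqref{twist}. There are
$O(r^2)$ other terms, each of size $O(\delta\,r^{-5/2}\log r)$. So the right side of
\eqref{twist} is $O(\delta\eps)$. Since $\Psi(z)=O(\delta^3)$, this proves \eqref{G4}.
\end{proof}

\section{Estimates at the boundary}\label{bdrysec}

In this section $a$ is any boundary edge, $v=a_-$, $\xi=f(a)$ and $U_t=U_t(\xi)$. The
number $G(x,v)$ can be extremely small, for example if $v$ is at the end of a long
corridor. We therefore need errors that are proportional to it. The following lemma
provides them.

\begin{lemma}\label{escape}
There is a constant $K>C_1$ such that
\[ \Prob^v\{\text{the walk visits }V\setminus U_{K\delta}\}\le C\,G(x,v)/\delta . \]
\end{lemma}

\begin{proof}
Let $\rho=K_0\delta$, where $K_0>C_1$ is a large constant, and let $k=G(\cdot,v)$. We
first show that
\begin{equation}\label{supk}
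 \max_{V\setminus U_\rho}k\le C\,k(x)/\delta .
\end{equation}
Let $\lambda$ be the maximum, and assume $\lambda>0$. By the maximum principle, there is a
self-avoiding path from $v$ to $V\setminus U_\rho$ on which $k\ge\lambda$. Stop it at its
first vertex outside $U_\rho$, and extend it backwards along $a$ to $\p D$. This gives a
slit $\gamma$. The domain $D'=D\setminus\gamma$ is simply connected. Its conformal radius
is at least $r/2$, because $f(\gamma)\subset B(\xi,2\rho)$. The curve $f(\gamma)$ starts
on $\p\Disk$ and has diameter at least $\rho$. Hence the two sides of $\gamma$ form a
boundary arc of $D'$ whose harmonic measure from the origin is at least $c\rho$. Apply
\eqref{hit3} in $D'$. By planarity, a walk that is killed on the interior of this arc has
just stepped to a vertex of $\gamma$. So if $K_0$ is large, the walk in $D$ from $x$
visits $\gamma$ with probability at least $\delta$. Thus $k(x)\ge\delta\lambda$, which is
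\eqref{supk}. We now fix $K_0$.

Next we show that
\begin{equation}\label{area}
 \sum|f(y)-f(y')|^2\le C\delta^2,
\end{equation}
where the sum is over the edges $[y,y']\subset D$ with $y\in U_{7\rho}$. For $3<s<4$, some
component $\gamma_s$ of $D\cap\p B(y,s)$ separates the edge from the origin in $D$. By
\eqref{beurling}, $\diam f(\gamma_s)\le C\delta$. The part of $\Disk$ that $f(\gamma_s)$
cuts off from the origin has diameter at most $C\diam f(\gamma_s)$, and it contains $f(y)$
and $f(y')$. Hence $f(\gamma_s)\subset B(\xi,C\delta)$, and by the Cauchy--Schwarz
inequality,
\[ |f(y)-f(y')|^2\le C\int_{\gamma_s}|f'(z)|^2\,|dz|. \]
Integrate over $s$ and sum over the edges. The disks $B(y,4)$ have bounded overlap, so the
total is at most a constant times the area of $B(\xi,C\delta)$. This is \eqref{area}.

Let $K=7K_0$ and $h(y)=\Prob^y\{\text{the walk visits }V\setminus U_{7\rho}\}$. Let $\chi$
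and $\tilde\chi$ be piecewise linear functions of $|f(y)-\xi|$ with slopes at most
$1/\rho$ in absolute value. We take $\chi$ equal to $1$ on $[0,4\rho]$ and $0$ beyond
$5\rho$, and $\tilde\chi$ equal to $1$ on $[3\rho,6\rho]$ and $0$ outside $(2\rho,7\rho)$.
In the sums below, $\{y,y'\}$ ranges over the edges contained in $D$. By \eqref{area},
$\sum\kappa_{yy'}[\chi(y)-\chi(y')]^2\le C$, and the same holds for $\tilde\chi$.

If $j$ is $h$ or $k$, then $Lj=0$ wherever $\tilde\chi\ne0$. Therefore
\[ \sum\kappa_{yy'}[(\tilde\chi j)(y)-(\tilde\chi j)(y')]^2
 \le\langle\tilde\chi j,L(\tilde\chi j)\rangle
 =\sum\kappa_{yy'}[\tilde\chi(y)-\tilde\chi(y')]^2\,j(y)\,j(y'), \]
and the right side is at most $C\max_{V\setminus U_\rho}j^2$. Also,
\begin{align*}
 h(v)&=\langle Lk,\chi h\rangle-\langle\chi k,Lh\rangle\\
 &=\sum\kappa_{yy'}\,[\chi(y)-\chi(y')]\,
 \big\{k(y)\,[h(y')-h(y)]-h(y)\,[k(y')-k(y)]\big\}.
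\end{align*}
On every edge that contributes, $\tilde\chi=1$ at both ends. The Cauchy--Schwarz
inequality now gives $h(v)\le C\max_{V\setminus U_\rho}k$, and \eqref{supk} finishes the
proof.
\end{proof}

We write $\p_n$ for the inward normal derivative on $\p\Disk$.

\begin{lemma}\label{normal}
Let $4K\delta\le\rho\le1/4$. Suppose that $\phi$ is harmonic in $\Disk\cap B(\xi,2\rho)$,
vanishes continuously on $\p\Disk\cap B(\xi,2\rho)$, and satisfies $|\phi|\le M$. Suppose
that $h:V\to\R$ satisfies $Lh=0$ on $U_\rho$ and $|h-\phi\circ f|\le\nu$ on
$U_{2\rho}\setminus U_\rho$. Then
\[ h(v)=G(x,v)\left[2\pi\,\p_n\phi(\xi)+O\!\left(\frac\nu\rho+\frac{M\eps}{\rho^2}\right)\right]. \]
\end{lemma}

\begin{proof}
Let $\lambda=2\pi\,\p_n\phi(\xi)$, $\phi_1=\phi-\lambda\,g(0,\cdot)$ and
$h_1=h-\lambda\,G(x,\cdot)$. Then $\nabla\phi_1(\xi)=0$. By Schwarz reflection,
$|\lambda|\le CM/\rho$ and
\[ |\nabla\phi_1(w)|\le CM\rho^{-2}\,|w-\xi|\qquad\text{on }\overline\Disk\cap B(\xi,3\rho/2). \]
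By \eqref{G1} and $f(x)=O(\delta^2)$, we have $|h_1-\phi_1\circ f|\le\nu+CM\delta/\rho$ on
$U_{2\rho}\setminus U_\rho$.

Let $z\in U_{2K\delta}$, so that $|\phi_1(f(z))|\le CM\delta^2/\rho^2$. Stop the walk from
$z$ when it leaves $U_\rho$ or is killed. By \eqref{dynkin}, \eqref{taylor} and
\eqref{hit2},
\[ |h_1(z)-\phi_1(f(z))|\le C\Big(\nu+\frac{M\delta}\rho\Big)\frac\delta\rho
 +\frac{CM\delta}{\rho^2}\sum_{y\in U_\rho}G(z,y)\,\frac{|f(y)-\xi|+\delta}{d(y)^{5/2}}. \]
By \eqref{occ2} and \eqref{hit2}, each dyadic range of $|f(y)-\xi|+\delta$ contributes
$O(\delta)$ to the sum, and there are $O(\log r)$ ranges. Hence
$|h_1|\le C\delta\,(\nu/\rho+M\eps/\rho^2)$ on $U_{2K\delta}$. Now stop the walk from $v$
when it leaves $U_{K\delta}$, and use Lemma \ref{escape} to bound $h_1(v)$.
\end{proof}

\begin{proposition}\label{bdry}
For $z\in\{x,x'\}$,
\begin{equation}\label{B1}
 G^q(z,v)=\delta\,G(x,v)\left[\sqrt{2\pi}\,\Re\big(z^{1/2}/\xi^{1/2}\big)+O(\eps)\right],
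\end{equation}
where $\xi^{1/2}$ is the root close to $f(v)^{1/2}$. Also,
\begin{equation}\label{B2}
 G(v,v)-G^q(v,v)=\frac\pi2\,G(x,v)^2\,[1+O(\eps)].
\end{equation}
If $b$ is another boundary edge and $S\ge16K\delta$, then
\begin{equation}\label{B3}
 G(a_-,b_-)=\frac\pi{S^2}\,G(x,a_-)\,G(x,b_-)\,[1+O(\eps/S)].
\end{equation}
\end{proposition}

\begin{proof}
Choose the square roots so that $f^{1/2}$ is continuous on $f^{-1}(B(\xi,3/4))$. Then
$L^q$ and $L$ agree on $U_{1/4}$. For \eqref{B1}, apply Lemma \ref{normal} with
$\rho=1/4$, $h=G^q(z,\cdot)$ and $\phi=\delta\Re[\beta(\cdot)F(z)]$. By \eqref{G4} we can
take $\nu=C\delta\eps$ and $M=C\delta$. We have $\p_n\beta(\xi)=\xi^{-1/2}/\pi$, and $F(z)$
is given by Proposition \ref{root}.

For $\xi'\in\p\Disk$, let
\[ H(w,\xi')=2\pi\,\p_n[g(w,\cdot)](\xi')=\frac{1-|w|^2}{|w-\xi'|^2}. \]
Its inward normal derivative in $w$ at a point $\xi''\neq\xi'$ of $\p\Disk$ is
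$2/|\xi''-\xi'|^2$.

For \eqref{B2}, note that $G-G^q$ is harmonic on $U_{1/4}$ in each variable, and that
$(g-g^q)(w,w')=2g(-s,s')$. Fix $z\in U_{1/16}$. Apply Lemma \ref{normal} in the second
variable with $\rho=1/8$. By \eqref{G1} and \eqref{G3} we can take $\nu=C\delta$ and
$M=C$. The square root halves the normal derivative, so
\[ (G-G^q)(z,v)=G(x,v)\left[H\big(-f(z)^{1/2},\xi^{1/2}\big)+O(\eps)\right]. \]
Now apply the lemma in the variable $z$, with $\rho=1/32$. The main term is $G(x,v)^2$
times $2\pi\cdot\frac12\cdot\frac24=\frac\pi2$.

For \eqref{B3}, take $\rho=S/4$. The disks of radius $2\rho$ about $f(a)$ and $f(b)$ are
at distance $S$. Fix $z\in U_{2\rho}(f(a))$, and apply the lemma at the boundary edge $b$
to $G(z,\cdot)$, with $\nu=C\delta/S$ and $M=C$. This gives
\[ G(z,b_-)=G(x,b_-)\left[H(f(z),f(b))+O(\eps/S^2)\right]. \]
Now apply the lemma at $a$ in the variable $z$. Since $H(\cdot,f(b))\le C/S$ on the disk
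about $f(a)$, we get
\[ G(a_-,b_-)=G(x,a_-)\,G(x,b_-)\left[2\pi\cdot\frac2{(2S)^2}+O(\eps/S^3)\right].\qedhere \]
\end{proof}

We insert these estimates into Theorem \ref{combin}. Write $x^{1/2}=e^{i\alpha}$ and
$(x')^{1/2}=e^{i\alpha'}$, so that $|\edge|=2|\sin(\alpha-\alpha')|$. Since
\[ \cos(\alpha-\theta_a)\cos(\alpha'-\theta_b)-\cos(\alpha'-\theta_a)\cos(\alpha-\theta_b)
 =\sin(\alpha-\alpha')\sin(\theta_a-\theta_b), \]
\eqref{B1} shows that the numerator in Theorem \ref{combin} is
\[ r^{-1}\,G(x,a_-)\,G(x,b_-)\left[\pi\,|\edge|\,S+O(\eps)\right]. \]
Divide by \eqref{B3} and use $\kappa_\edge|\edge|=|\edge^*|$. For $S\ge C\eps$ we obtain
\begin{equation}\label{reduced}
 P_D(\edge;a,b)=Z_D\,|\edge^*|\;r^{-1}\,S^3\,[1+O(\eps/S)].
\end{equation}

\section{Estimate on the random walk loop measure}\label{rwloopsec}

By \eqref{reduced}, Theorem \ref{main} follows if $Z_D=c_*r^{1/4}[1+O(\eps)]$. We first
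prove this with a constant that might depend on the graph.

\begin{proposition}\label{loop}
There is $c(\Lambda)\in(0,\infty)$, depending only on $\Lambda$ and the face chosen as
origin, such that
\[ Z_D=c(\Lambda)\,r^{1/4}\,[1+O(\eps)]. \]
\end{proposition}

\begin{proof}
Write $\eps(s)=s^{-1/2}\log s$ and
\[ \Theta(D)=\log Z_D-\frac\pi2\,G(x,x). \]
This depends on $D$ only through the vertices and edges that $D$ contains. Let $\Theta_R$
be its value for the subgraph induced by the vertices in $\overline{B(0,R)}$. We claim
that for large $R$,
\begin{equation}\label{cauchy}
 |\Theta(D)-\Theta_R|\le C\,\eps(R)\qquad\text{whenever }\overline{B(0,R)}\subset D.
\end{equation}

Let $D_0=D$. Given $D_j$, let $v$ be a vertex of largest modulus in $D_j$, and stop if
$|v|\le R$. Otherwise, since the steps of the walk have mean zero, there is an edge from
$v$ along which the modulus strictly increases. It must be a boundary edge. Remove from
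$D_j$ the part of this edge from $v$ to the first point of $\p D_j$, and call the result
$D_{j+1}$. This domain is simply connected and contains $\overline{B(0,R)}$. Its graph is
that of $D_j$ with $v$ deleted. When the procedure stops, $\Theta$ equals $\Theta_R$.

Use the subscript $j$ for quantities defined in $D_j$. By Cramer's rule and the Markov
property,
\[ \frac{Z_{j+1}}{Z_j}=\frac{G^q_j(v,v)}{G_j(v,v)},\qquad
 \Delta_j:=G_j(x,x)-G_{j+1}(x,x)=\frac{G_j(x,v)^2}{G_j(v,v)} . \]
We have $G_j(v,v)\ge c$, and $G_j(x,v)=O(r_j^{-1/2})$ by \eqref{G1} and \eqref{koebe}. So
$\Delta_j=O(1/r_j)$, and \eqref{B2} gives
\[ \log Z_j-\log Z_{j+1}=\frac\pi2\,\Delta_j\,[1+O(\eps(r_j))]. \]
That is, $|\Theta(D_j)-\Theta(D_{j+1})|\le C\,\eps(r_j)\,\Delta_j$. The radii $r_j$
decrease and are at least $R$. By \eqref{G2}, the sum of $\Delta_j$ over those $j$ with
$2^kR\le r_j<2^{k+1}R$ is bounded. Summing over $k\ge0$ gives \eqref{cauchy}.

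Taking $D$ to be a larger disk in \eqref{cauchy}, we see that $\Theta_R$ has a limit
$\Theta_\infty$ and that $\Theta_R=\Theta_\infty+O(\eps(R))$. For general $D$ we can take
$R=r/5$, by the Koebe one-quarter theorem. Since $r_D(x)=r+O(1)$, \eqref{G2} gives
\[ \log Z_D=\Theta_\infty+\frac\pi2\,k_0+\frac14\log r+O(\eps).\qedhere \]
\end{proof}

\section{Different lattices}\label{latticesec}

\begin{proposition}\label{universal}
The constant $c(\Lambda)$ is the same for all faces of all isoradial graphs with angles
bounded below.
\end{proposition}

\begin{proof}
Let $D$ be a disk of radius $n$ about the origin, and let $a,b$ be boundary edges within
bounded distance of $-n$ and $n$. By \eqref{reduced} and Proposition \ref{loop},
\[ \lim_{n\to\infty}n^{3/4}\,P_D(\edge;a,b)=c(\Lambda)\,|\edge^*|. \]
The same probabilities can be computed with the other endpoint of $\edge^*$ in the role of
the origin. So the two faces next to $\edge$ have the same constant. As $\edge$ is
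arbitrary, $c(\Lambda)$ does not depend on the face.

Suppose that two colored tilings with angles at least $\theta_0$ agree, up to a rigid
motion, on a disk of radius $R+4$ about a white corner. Proposition \ref{loop}, applied to
the concentric disk of radius $R$, gives
\begin{equation}\label{local}
 c(\Lambda)/c(\Lambda')=1+O(R^{-1/2}\log R).
\end{equation}
In particular, the constants are equal if the tilings have arbitrarily large disks in
common.

Let $\Lambda_p$, for $|p|=1$ and $\Im p>0$, be the graph of the periodic tiling by rhombi
with sides $1$ and $p$. Its two colorings are translates of each other. The upper half of
this tiling and the lower half of the square tiling fit together along the real axis.
Comparing both with the combined tiling, we get $c(\Lambda_p)=c(\Lambda_i)$.

Now take any $\Lambda$ and any large $R$. Only finitely many tracks meet $B(0,R+4)$, so we
can choose a track $T$ that does not. Keep $T$ and the side of it that contains the
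origin, and tile the other side by the translates $T+kp_T$, $k\ge1$. In the new tiling,
each rhombus of $T$ begins a half-infinite column of copies of itself. Each column is an
end of a track, and a track has only two ends. So some column belongs to a track $T'$ that
misses $B(0,R+4)$. Repeat the operation with $T'$, and let $\Lambda'$ be the resulting
graph.

No new angles have been created, and $\Lambda'$ agrees with $\Lambda$ on $B(0,R+4)$. The
translates of the column fill an infinite cone with copies of a single rhombus. Hence
$c(\Lambda')=c(\Lambda_p)=c(\Lambda_i)$ for some $p$. Letting $R\to\infty$ in
\eqref{local} gives $c(\Lambda)=c(\Lambda_i)$.
\end{proof}

It remains to compute one example. Let ${\mathcal D}_N$ be the $N\times N$ Toeplitz
determinant with symbol $|1-e^{i\theta}|$. It equals $\E|\det(I-U)|$ for a Haar unitary
matrix $U$ of size $N$, and its value is classical (see \cite{KS}):
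\begin{equation}\label{toeplitz}
 {\mathcal D}_N=\prod_{j=1}^N\frac{\Gamma(j)\,\Gamma(j+1)}{\Gamma(j+\frac12)^2}
 \sim{\mathsf G}(3/2)^2\,N^{1/4},\qquad
 {\mathsf G}(3/2)^2=2^{1/12}\sqrt\pi\;e^{3\zeta'(-1)} .
\end{equation}
Here ${\mathsf G}$ is the Barnes function.

\begin{proposition}\label{value}
$c(\Lambda_i)=8^{-1/4}\,{\mathsf G}(3/2)^2=c_*$.
\end{proposition}

\begin{proof}
The vertices of $\Lambda_i$ are the points $j+ik$ with $j+k$ odd. The steps are $\pm1\pm i$,
so the two coordinates of the walk are independent simple random walks. The vertices on
the real axis are the odd integers, and edges meet the axis only at vertices.

Start the walk on the axis, let $\tau$ be the time of its first return to the axis, and let
$\mu(k)$ be the probability that its displacement is then $2k$. Since
$\E[s^\tau]=1-\sqrt{1-s^2}$,
\begin{equation}\label{symbol}
 1-\sum_k\mu(k)\,e^{ik\theta}=1-\E\left[\cos(\theta/2)^\tau\right]=\tfrac12\,|1-e^{i\theta}|.
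\end{equation}

Let $D=B(0,R)\setminus\{t\in\R:|t|\ge2N+1\}$ with $R>2N+1$, and let
$U=\{\pm1,\pm3,\ldots,\pm(2N-1)\}$. For $y,y'\in U$, let $Q_R(y,y')$ be the probability
that the killed walk from $y$ returns to $U$, and first does so at $y'$. Let
$Q^q_R(y,y')$ be the corresponding sum with signs. No closed path in $V\setminus U$ winds
about the origin. Taking Schur complements in \eqref{Zdef}, we get
\[ Z_D=\frac{\det(I-Q^q_R)}{\det(I-Q_R)}. \]

Choose the square roots using $\arg y\in(-\pi,\pi]$. An excursion from the axis that
returns to the same side of the origin has sign $1$. An excursion that returns to the
other side has the opposite sign to its reflection in the axis, and these two cancel. So
$Q^q_R$ is obtained from $Q_R$ by replacing the two off-diagonal $N\times N$ blocks with
zero.

Let $R\to\infty$. Then $Q_R(y,y')\to\mu((y'-y)/2)$, so by \eqref{symbol},
$Z_D\to{\mathcal D}_N^2/{\mathcal D}_{2N}$. The map $w\mapsto(4N+2)\,w/(1+w^2)$ sends
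$\Disk$ onto the doubly slit plane, so $r\to4N+2$. The error in Proposition \ref{loop} is
uniform in $R$, and therefore
\[ {\mathcal D}_N^2/{\mathcal D}_{2N}=c(\Lambda_i)\,(4N+2)^{1/4}\,[1+O(N^{-1/2}\log N)]. \]
By \eqref{toeplitz}, the left side is asymptotic to ${\mathsf G}(3/2)^2\,(N/2)^{1/4}$.
\end{proof}

Theorem \ref{main} now follows from \eqref{reduced} and Propositions \ref{loop},
\ref{universal} and \ref{value}. We have also shown that
\[ m(\looper_D)=\frac18\log r+\frac12\log c_*+O(r^{-1/2}\log r). \]
On the square lattice, this evaluates the constant term that was left open in
\cite{Lawler,BLV}.

\section{Scaling limit}\label{scalingsec}

If the rhombi have side $h$, then after rescaling the main term in \eqref{maineq} is
\[ c_*\,h^{-1/4}\,|\edge^*|\;r^{-3/4}\,S^3, \]
and the relative error is $O(h^{1/2}\log(1/h))$ for fixed $r$ and $S$. The factor
$r^{-3/4}S^3$ is the $SLE_2$ Green's function, up to normalization. For the regular
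lattices with edges of length one, its coefficient is as follows.
\[ \begin{array}{l|ccl}
 &h&|\edge^*|&c_*\,h^{-1/4}\,|\edge^*|\\ \hline
 \text{square}&2^{-1/2}&1&2^{1/8}\,c_*=0.7412\ldots\\
 \text{triangular}&3^{-1/2}&3^{-1/2}&3^{-3/8}\,c_*=0.4502\ldots\\
 \text{hexagonal}&1&3^{1/2}&3^{1/2}\,c_*=1.177\ldots
\end{array} \]

\begin{proof}[Proof of Corollary \ref{square}]
We work on $\Z^2$ in the rectangle $D_n=(-n,n+1)\times(-n,n)$, with $\edge=\{0,1\}$ and
with $f$ centered at $(1-i)/2$. All conductances equal one. The paths that enter through
$a$ and leave through $b$ have total weight $G(a_-,b_-)/4$. For $a$ on the left side and
$b$ on the right side, $S$ is bounded below. By Theorem \ref{main} and \eqref{B3},
\[ p_n\sim\frac\pi4\,c_0\,r^{-3/4}\sum_{a,b}G(x,a_-)\,G(x,b_-)\,\frac{|f(a)-f(b)|}2 . \]
Here $G(x,a_-)$ is the probability that the walk from $x$ leaves through $a$. After
scaling by $1/n$, this distribution converges to harmonic measure in the square
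$(-1,1)^2$, and the conformal maps converge uniformly up to the boundary. The two sides
correspond to opposite quarters of the circle. So the sum converges to
\[ \frac1{4\pi^2}\int_{-\pi/4}^{\pi/4}\int_{-\pi/4}^{\pi/4}\cos\frac{s-t}2\,ds\,dt
 =\frac{2-\sqrt2}{\pi^2}. \]
By the Schwarz--Christoffel formula,
\[ \frac rn\longrightarrow\sqrt2\left(\int_0^1\frac{dw}{\sqrt{1-w^4}}\right)^{-1}
 =\frac{8\sqrt\pi}{\Gamma(1/4)^2}.\qedhere \]
\end{proof}

We finish by showing that the exponent $1/2$ in \eqref{maineq} cannot be increased, on any
of our graphs. Rotate $\Lambda$ so that the real axis contains no vertex. For large $n$,
there is $s\in[n/3,2n/3]$ such that an edge $a$ crosses the axis at $s$ and no edge crosses
it in $[s-c,s)$. Let $b$ be a boundary edge near $in$. The two domains
\[ B(0,n)\setminus[s,n)\qquad\text{and}\qquad B(0,n)\setminus[s-c,n) \]
contain the same vertices and edges, so $P_D(\edge;a,b)$ is the same for both. Their values
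of $r/n$ and of $f(b)$ differ by $O(1/n)$, and $f(b)$ is bounded away from $\pm1$. In the
first domain $a$ meets the tip of the slit, and $f(a)=1$. In the second it meets the slit
at distance $c$ from the tip, where $f$ has a square root singularity, so
$|f(a)-1|\asymp n^{-1/2}$. The two main terms in \eqref{maineq} therefore have a relative
difference of order $r^{-1/2}$.

\end{document}
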